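\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A Short Proof of the Convergence Theorem for RPME]
{A Short Proof of the General Convergence Theorem for the Porous Medium Equation with Reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
Lou and Zhou proved that a bounded solution of $u_t=(u^m)_{xx}+f(u)$ on the line, with nonnegative compactly supported data, tends to a zero of $f$ or to a ground state. Their proof rests on a theory of the free boundaries and of the intersections which occur there. We give a short proof that needs neither. Whenever we count intersections, we first arrange that the two functions never vanish at the same point, so that the classical zero number theorem suffices. The proof covers Lipschitz reactions and all continuous, nonnegative, compactly supported data.

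\tableofcontents

\section{Introduction}

We begin with the reaction diffusion equation
\begin{equation}\label{RDE}
u_t=u_{xx}+f(u).
\end{equation}
On a bounded interval with separated boundary conditions, its bounded solutions converge to stationary ones, as Zelenyak \cite{Zel} showed in 1968 and Matano \cite{Mat} in 1978. In 1988, Angenent \cite{A} proved the zero number diminishing property in the form used today. In 1989, Chen and Matano \cite{CM} applied it to the difference between a solution and its reflection. On the whole line, Zlato\v{s} \cite{Zla} found in 2006 a sharp threshold between vanishing and spreading. In 2010, Du and Matano \cite{DM} proved for general $f$ that a bounded solution with nonnegative, compactly supported data converges to a constant or to a ground state. Du and Lou \cite{DL} treated the corresponding Stefan problem in 2015.

Our subject is the porous medium equation with a reaction (RPME),
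$$
\mbox{(CP)}\qquad\qquad
\left\{
\begin{array}{ll}
u_t=(u^m)_{xx}+f(u), & x\in\R,\ t>0,\\
u(x,0)=u_0(x), & x\in\R,
\end{array}
\right.
$$
with $m>1$. In 1982, Aronson, Crandall and Peletier \cite{ACP} studied its stabilization on bounded intervals. In 2020, G\'arriz \cite{Gar} gave conditions for spreading and for vanishing in the Cauchy problem. The analogue of the Du--Matano theorem is due to Lou and Zhou \cite{LZ}. Li and Lou \cite{LiL} carried their method over to other degenerate diffusions, and Lou and Lu \cite{LL} developed the underlying free boundary theory further. Recently, Zhou \cite{Zh} treated radial solutions with combustion reactions in higher dimensions.

The purpose of this paper is to give a short proof of the theorem of Lou and Zhou. Throughout, the reaction and the data satisfy
\begin{itemize}
\item[(F)] $f$ is Lipschitz on $[0,\infty)$ with constant $K$, $f(0)=0$, and $f(u)<0$ for $u>1$;
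\item[(I)] $u_0\in C(\R)$, $u_0\geq0$, $u_0\not\equiv0$, and $u_0(x)=0$ for $|x|\geq b$.
\end{itemize}
A {\it solution} is a very weak one: it is nonnegative, continuous and bounded on $\R\times[0,T]$ for each $T$, and satisfies the equation in the sense of distributions. Sub- and supersolutions are defined by the corresponding inequalities. Problem (CP) has exactly one solution $u$, which is global and bounded. The end points $l(t)<r(t)$ of its support are monotone in $t$, and we denote their limits as $t\to\infty$ by $l^\infty$ and $r^\infty$. Convergence of $u(\cdot,t)$ to a function $w$ means
\begin{equation}\label{conv}
u(\cdot,t)\to w\quad\mbox{in } C_{loc}(\R)\mbox{ and in } C^2_{loc}(\{w>0\}).
\end{equation}
As in \cite{LZ}, there are two kinds of ground states.

\smallskip
\noindent
$\bullet$ {\bf Type I}: a function $U_0(x-z_0)$, where $U_0\in C^2(\R)$ is an even stationary solution with $U_0>0>U_0'$ in $(0,\infty)$ and $0\leq U_0(+\infty)<1$.

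\smallskip
\noindent
$\bullet$ {\bf Type II}: a finite sum $U(x-z_1)+\cdots+U(x-z_k)$ with $k\geq 1$ and $z_{i+1}-z_i\geq2L$. Here $0<L<\infty$, and $U\in C(\R)\cap C^2(\R\setminus\{\pm L\})$ is an even stationary solution with
$$
U>0>U'\mbox{ in }(0,L),\qquad U=0\mbox{ in }[L,\infty),\qquad (U^{m-1})'(L)=0.
$$

\noindent
We call $U_0$ or $U$ the {\it profile} and the points $z_i$ the {\it centers}. For Type I we put $L=\infty$.

\begin{thm}[General convergence theorem]\label{thm:main}
Under {\rm (F)} and {\rm (I)}, the solution of {\rm (CP)} has a limit $w$ as $t\to\infty$, in the sense of \eqref{conv}. This limit is a stationary solution of {\rm (CP)}, and one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $w$ is a constant $q\geq0$ with $f(q)=0$;
\item $w$ is a Type I ground state with center in $[-b,b]$;
\item $w$ is a Type II ground state with all centers in $[-b,b]$, and $l^\infty,r^\infty$ are finite.
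\end{enumerate}
\end{thm}

\begin{rem}\rm
This contains \cite[Theorem 1.1]{LZ}, where $f\in C^2$ and $\{u_0>0\}$ has finitely many components. Lou and Zhou point out that the latter restriction is one of convenience.
\end{rem}

The obstacle to repeating the argument of \cite{DM} is that the difference of two solutions satisfies no uniformly parabolic equation at a point where both vanish. Lou and Zhou overcome it by studying such points. They establish a lower bound for the second derivative of the pressure, criteria for waiting times, the Darcy law, and an intersection number theorem for two solutions with free boundaries. They then prove that $\omega$-limits are stationary, by a Lyapunov functional if the support stays bounded and by zero numbers if it does not.

We avoid such points instead. If two solutions never vanish together, they intersect only where the equation is nondegenerate, and Angenent's theorem applies (Lemma \ref{lem:zero}). The main features of our proof are two perturbations which produce this situation.
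\begin{itemize}
\item[(1)] To show that $\omega$-limits are stationary, we compare $u$ with a stationary solution $\psi$. The tangency we use survives small translations of $\psi$. So we can move the zeros of $\psi$ off the boundary of the set which $u$ eventually occupies. Bounded and unbounded supports are treated at once.
\item[(2)] To show that a ground state cannot drift, we compare $u$ with its mirror image. Here two free boundaries may collide. We prevent this by adding to $u$ a thin positive layer on {\it one} half-line. The resulting bound for the number of intersections does not depend on the thickness of the layer (Lemma \ref{lem:sign}).
\end{itemize}
None of the free boundary results listed above is needed, nor is a Lyapunov functional.

The remaining ideas are borrowed. The plan of comparing with stationary solutions and with reflections, and Lemma \ref{lem:mono}, come from \cite{Mat,CM,DM} and are also used in \cite{LZ}. Angenent's theorem is applied away from the free boundaries in \cite[Section 3.3]{LZ} and in \cite{Zh}. A distant translate of the ground state serves as a barrier in \cite[Section 3.3]{LZ}, as it does in our last step. Counting intersections through positive approximations is a classical device; see \cite{Gal}.

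Section 2 lists the standard facts we quote and describes the possible limits. Section 3 contains the zero number lemma, the reflection argument and the proof of Theorem \ref{thm:main}.

\section{Preliminaries}

\subsection{Well-posedness and basic properties}

In this subsection the initial data may be any bounded, continuous, nonnegative function. We quote two standard facts.

\smallskip
(P1) {\it Well-posedness and comparison} \cite{ACP,PV,Sacks,Vaz}. The Cauchy problem has a unique solution. Let $J$ be $\R$ or a bounded interval. If a subsolution and a supersolution, bounded and continuous on $\bar J\times[0,T]$, are ordered at $t=0$ and on $\partial J$, then they are ordered throughout. In particular, $u\leq\max\{1,\|u_0\|_{L^\infty}\}$.

\smallskip
(P2) {\it Compactness} \cite{DB,Sacks,LSU}. Uniformly bounded solutions are equicontinuous away from the initial time. A solution is classical where it is positive, and obeys the interior Schauder estimates there. Hence a bounded sequence of solutions has a subsequence which converges locally uniformly to a solution, and in $C^{2,1}_{loc}$ on the set where the limit is positive. If the data decrease uniformly to $u_0$, then the solutions converge in this sense to $u$.

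\smallskip
Let $B$ solve $B_t=(B^m)_{xx}$ with the same data as $u$. By the change of variables of Gurtin and MacCamy \cite{GM}, the function
$$
e^{\kappa t}B\Big(x,\int_0^te^{(m-1)\kappa s}ds\Big)
$$
solves $u_t=(u^m)_{xx}+\kappa u$. Since $|f(u)|\leq Ku$, it lies below $u$ for $\kappa=-K$ and above $u$ for $\kappa=K$. Now $B$ stays positive at any point where it is initially positive, and its support advances at most a distance $C\sqrt t$, with $C=C(m,\|u_0\|_{L^\infty})$; see \cite[Chapters 14 and 15]{Vaz}. So $u$ inherits the following properties.

\smallskip
(P3) {\it Persistence of positivity}. If $u(x_0,t_0)>0$, then $u(x_0,t)>0$ for all $t\geq t_0$.

\smallskip
(P4) {\it Finite propagation}. If $u(x,t_0)=0$ for $x\leq l_0$, then $u(x,t_0+t)=0$ for $x\leq l_0-\rho(t)$. Here $\rho$ is continuous and increasing, $\rho(0)=0$, and $\rho$ depends only on $m$, $K$ and a bound for $u(\cdot,t_0)$. The same holds on the right.

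\smallskip
Under (I), the support of $u$ is therefore bounded on bounded time intervals. So (P1) also allows us to compare $u$ with a supersolution on a half-line.

\subsection{Stationary solutions}

A stationary solution $w$ satisfies $(w^m)''=-f(w)$ in the sense of distributions. Hence $w^m\in C^2(\R)$ and
\begin{equation}\label{first}
\tfrac12\big[(w^m)'\big]^2+G(w)\equiv\mbox{const},\qquad G(s):=m\int_0^s\xi^{m-1}f(\xi)\,d\xi .
\end{equation}
The initial value problem for this ODE has a unique solution as long as $w>0$.

\begin{lem}\label{lem:shape}
Let $w$ be a bounded stationary solution, nondecreasing in $(-\infty,-b]$ and nonincreasing in $[b,\infty)$, and let $M:=\max w$. Then $G(M)$ is a critical value of $G$. Moreover, either $f(M)=0$ and $w\equiv M$, or $f(M)>0$ and $w$ is a ground state whose centers lie in $[-b,b]$ and whose profile is determined by $M$.
\end{lem}

\begin{proof}
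If $w$ is constant, then $f(M)=0$ and $G'(M)=0$. Let $w$ be nonconstant, and let $J$ be a component of $\{w>0\}$. By the monotonicity, $w|_J$ attains its maximum at some $z\in[-b,b]$. By ODE uniqueness, $w|_J$ is symmetric about each of its critical points. If it had two of them, $w$ would be periodic, hence constant by the monotonicity. So $J=(z-L,z+L)$ with $0<L\leq\infty$, and $w'<0$ in $(z,z+L)$. Also $f(w(z))=-(w^m)''(z)\geq0$, and equality would make $w$ constant. Thus $f(w(z))>0$, and $w(z)\leq1$ by (F).

Suppose $L=\infty$. Then $w(z)=M$, $\theta:=w(+\infty)<1$, and $w$ is of Type I. As $x\to\infty$, we have $(w^m)''\to-f(\theta)$ and $[(w^m)']^2\to2G(M)-2G(\theta)$. Both limits vanish because $w$ is bounded. So $G(M)=G(\theta)$ and $G'(\theta)=0$.

Otherwise all components are bounded. At a zero of $w$ we have $(w^m)'=0$, so the constant in \eqref{first} is $0$. Hence $G(w(z))=0$ and $G<0$ in $(0,w(z))$. That is, on every component the maximum of $w$ is the first positive zero of $G$. So this zero is $M$, and $G(M)=G(0)$ is a critical value. All components now carry translates of one function $U$, and there are finitely many of them since their centers lie in $[-b,b]$. Extended by zero, $U$ is a stationary solution, because $(U^m)'(\pm L)=0$. Finally, $|G(s)|\leq Ks^{m+1}$ gives
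$$
|(U^{m-1})'|=\frac{m-1}{m}\,\frac{\sqrt{-2G(U)}}{U}\leq\sqrt{2K}\,U^{\frac{m-1}{2}}\to0\quad\mbox{as }x\to L-0 .
$$
So $w$ is of Type II.

In both cases the profile solves the ODE with value $M$ and slope $0$ at the origin. It is therefore determined by $M$.
\end{proof}

\section{Zero Number Argument and General Convergence}

\subsection{Solutions which do not vanish together}

A zero of $\eta(\cdot,t)$ is {\it multiple} if $\eta_x$ vanishes there as well, and {\it simple} otherwise.

\begin{prop}[Angenent \cite{A}]\label{prop:A}
Let $\eta$ be a classical solution of $\eta_t=a\eta_{xx}+c\eta$ in $[x_1,x_2]\times[t_1,t_2]$, where $a>0$ and $a,a^{-1},a_t,a_x,a_{xx},c$ are bounded. Suppose $\eta\neq0$ for $x=x_1$ and for $x=x_2$. Then the number $\Z(t)$ of zeros of $\eta(\cdot,t)$ is finite and nonincreasing in $(t_1,t_2)$. If $\eta(\cdot,s)$ has a multiple zero, then $\Z(s')>\Z(s'')$ whenever $t_1<s'<s<s''<t_2$.
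\end{prop}

\begin{lem}\label{lem:zero}
Let $J$ be an open interval and $t_1<t_2\leq\infty$. Let $u_1,u_2\geq0$ be continuous in $J\times(t_1,t_2)$, each a classical solution of the RPME where it is positive. Assume that
\begin{enumerate}[{\rm (a)}]
\item $u_1+u_2>0$ in $J\times(t_1,t_2)$;
\item for $t$ in any compact subset of $(t_1,t_2)$, the zeros of $(u_1-u_2)(\cdot,t)$ stay in a compact subset of $J$.
\end{enumerate}
Then for each $s\in(t_1,t_2)$ the number $\Z(s)$ of zeros of $(u_1-u_2)(\cdot,s)$ is finite, and there are at most $\Z(s)$ times in $(s,t_2)$ at which $u_1-u_2$ has a multiple zero.
\end{lem}

\begin{proof}
Fix $s$. By (a) and (b), the zeros at time $s$ form a compact subset of the open set where $u_1(\cdot,s)$ and $u_2(\cdot,s)$ are both positive. Cover them by the interiors of finitely many disjoint closed intervals in that set. By continuity and (b), for $t$ near $s$ both functions remain positive on these intervals, and all zeros remain in their interiors.

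On each of the resulting rectangles, $\eta:=u_1^m-u_2^m$ satisfies
$$
\eta_t=a\eta_{xx}+a\,[f(u_1)-f(u_2)]+m\,(u_1^{m-1}-u_2^{m-1})\,u_{2t},\qquad a:=mu_1^{m-1}.
$$
The last two terms add up to $c\eta$ with $c$ bounded, so Proposition \ref{prop:A} applies. Hence $\Z$ is finite and nonincreasing near $s$, and it drops across $s$ if there is a multiple zero at time $s$. Since $s$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Reflections}

From now on $u$ is the solution of (CP) under (F) and (I). Put
$$
\Omega:=\{x\in\R\mid u(x,t)>0\mbox{ for some }t\geq0\}.
$$
This set is open. By (P3), $u(\cdot,t)$ is positive on any given compact subset of $\Omega$ for all large $t$. Given $\lambda\in\R$, we write $x^*:=2\lambda-x$ and $u^*(x,t):=u(x^*,t)$. Then $u^*$ is again a solution.

\begin{lem}\label{lem:mono}
For each $t\geq0$, $u(\cdot,t)$ is nondecreasing in $(-\infty,-b]$ and nonincreasing in $[b,\infty)$.
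\end{lem}

\begin{proof}
Let $b\leq x_1<x_2$ and $\lambda:=(x_1+x_2)/2$. On $[\lambda,\infty)$ we have $u=0\leq u^*$ at $t=0$, and $u=u^*$ at $x=\lambda$. By comparison, $u(x_2,t)\leq u^*(x_2,t)=u(x_1,t)$. The left side is symmetric.
\end{proof}

\begin{lem}\label{lem:sign}
Every nonempty open interval $I\subset\Omega$ contains a point $\lambda$ such that either $u_x(\lambda,t)\geq0$ for all large $t$, or $u_x(\lambda,t)\leq0$ for all large $t$.
\end{lem}

\begin{proof}
Suppose that $\alpha<\lambda$ and that, on some open time interval,
\begin{equation}\label{apart}
u(\alpha,t)=0,\qquad u(\cdot,t)>0\mbox{ on }[\lambda,\alpha^*].
\end{equation}
Then $u+u^*>0$ on $[\alpha,\alpha^*]$ and $u\neq u^*$ at both ends. So Lemma \ref{lem:zero} applies to $u$ and $u^*$ with $J=(\alpha,\alpha^*)$. Note that $\lambda$ is always a zero of $u-u^*$, and that it is multiple exactly when $u_x(\lambda,t)=0$.

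\smallskip
{\it Case 1. $\Omega\neq\R$.} Let $(\alpha,\beta)$ be the component of $\Omega$ containing $I$. Choose $\lambda\in I$ with $\lambda-\alpha\neq\beta-\lambda$. By symmetry we may assume $\lambda-\alpha<\beta-\lambda$. Then \eqref{apart} holds for all large $t$, and Lemma \ref{lem:zero} gives $u_x(\lambda,t)\neq0$ for all large $t$.

\smallskip
{\it Case 2. $\Omega=\R$.} Take $t_0$ such that $u(\cdot,t_0)$ is positive on $[-b,b]$ and somewhere in $I$. By Lemma \ref{lem:mono}, $\{u(\cdot,t_0)>0\}$ is an interval $(l_0,r_0)$. Choose $\lambda\in I\cap(l_0,r_0)$ other than its midpoint, say with $l_0^*<r_0$. Fix $\alpha<l_0$ so close to $l_0$ that $\alpha^*<r_0$.

For $0<\e\leq1$, let $u_\e$ be the solution for $t\geq t_0$ with data
$$
u_\e(x,t_0)=u(x,t_0)+\e\min\{1,(x-\lambda)_+\}.
$$
By (P3) and (P4), for all $t\geq t_0$,
\begin{equation}\label{layer}
u_\e(x,t)>0\ \mbox{ for }x\geq\lambda,\qquad u_\e(x,t)=0\ \mbox{ for }x\leq l_0-\rho(t-t_0),
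\end{equation}
with $\rho$ independent of $\e$. Thus $u_\e+u_\e^*>0$ everywhere, and exactly one of $u_\e,u_\e^*$ vanishes when $|x|$ is large. So Lemma \ref{lem:zero} applies to $u_\e$ and $u_\e^*$ in $\R\times(t_0,\infty)$.

We next bound their zero number uniformly in $\e$. Choose $t_1>t_0$ with $\rho(t_1-t_0)\leq l_0-\alpha$. Then \eqref{apart} holds in $(t_0,t_1)$. By Lemma \ref{lem:zero}, there is $s\in(t_0,t_1)$ such that $(u-u^*)(\cdot,s)$ has finitely many zeros in $[\alpha,\alpha^*]$, say $N$, all simple and interior. As $\e\to0$, (P2) gives $u_\e-u_\e^*\to u-u^*$ at time $s$, uniformly on $[\alpha,\alpha^*]$ and in $C^1$ near these zeros. Hence, for small $\e$, $(u_\e-u_\e^*)(\cdot,s)$ has exactly $N$ zeros in $[\alpha,\alpha^*]$. By \eqref{layer} it has none outside.

Lemma \ref{lem:zero} now shows that $(u_\e)_x(\lambda,t)$ vanishes at most $N$ times in $t>s$. Since $(u_\e)_x(\lambda,t)\to u_x(\lambda,t)$ for each $t>s$, the function $u_x(\lambda,\cdot)$ changes sign at most $N$ times in $(s,\infty)$.
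\end{proof}

\subsection{General convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\omega(u)$ be the set of limits of $u(\cdot,t_n)$ in $C_{loc}(\R)$ along sequences $t_n\to\infty$. By (P2) the orbit is precompact, so $\omega(u)$ is nonempty, compact and connected. Given $w\in\omega(u)$, we may choose the sequence so that
$$
u(x,t_n+t)\to W(x,t)\quad\mbox{in }C_{loc}(\R^2)\mbox{ and in }C^{2,1}_{loc}(\{W>0\}),
$$
where $W$ is a solution with $W(\cdot,0)=w$. In particular, the convergence along $t_n$ holds in the sense of \eqref{conv}. So we need only identify $\omega(u)$ as a single point of the stated type and bound the free boundaries in case (iii).

\medskip
{\it Step 1. Every $\omega$-limit is stationary.} It suffices to show that $W_t=0$ wherever $W>0$, for then $W(x,\cdot)$ is constant for each $x$ by continuity. Suppose not. After a shift in time, $W>0$ and $W_t\neq0$ at a point $(x_0,0)$. Let $\psi$ solve
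$$
(\psi^m)''+f(\psi)=0,\qquad\psi(x_0)=W(x_0,0),\quad\psi'(x_0)=W_x(x_0,0),
$$
on the maximal interval $J\ni x_0$ where it is positive. Since $|(\psi^m)''|\leq K(1+\psi^m)$, there is no blow-up, and $\psi\to0$ at each finite end point of $J$.

At $(x_0,0)$ we have $W_t=(W^m-\psi^m)_{xx}=mW^{m-1}(W-\psi)_{xx}$. So, for one choice of the sign, $\eta:=\pm(W-\psi)$ satisfies
$$
\eta=\eta_x=0,\qquad\eta_{xx}>0,\qquad\eta_t>0\qquad\mbox{at }(x_0,0).
$$
Choosing first $\delta>0$ and then $\tau>0$ small, we obtain
\begin{equation}\label{box}
\eta(x_0\pm\delta,t)>0\mbox{ for }|t|\leq\tau,\qquad
\eta(x,\tau)>0\mbox{ for }|x-x_0|\leq\delta,\qquad
\eta(x_0,-\tau)<0 .
\end{equation}
These inequalities survive small translations of $\psi$. The boundary of the open set $\Omega$ is nowhere dense. So we can translate $\psi$, and $J$ with it, in such a way that \eqref{box} still holds and no end point of $J$ lies on $\partial\Omega$.

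For large $n$, \eqref{box} also holds for $\eta_n:=\pm(u(x,t_n+t)-\psi(x))$. The minimum of $\eta_n(\cdot,t)$ over $|x-x_0|\leq\delta$ is then negative at $t=-\tau$ and positive at $t=\tau$. At some intermediate time it equals $0$, and it is attained at an interior point. Thus $u-\psi$ has multiple zeros at arbitrarily large times.

On the other hand, Lemma \ref{lem:zero} applies to $u$ and $\psi$ in $J\times(T,\infty)$ for large $T$. Condition (a) holds since $\psi>0$. To check (b), let $e$ be an end point of $J$. If $e\in\Omega$, then $u(e,t)>0$ for $t\geq T$, so $u>\psi$ near $e$. If $e\notin\overline\Omega$ or $e=\pm\infty$, then $u=0<\psi$ near $e$. Both statements are locally uniform in $t$. Hence all zeros of $u-\psi$ are simple for large $t$, a contradiction.

By Lemma \ref{lem:mono}, every $w\in\omega(u)$ now satisfies the hypotheses of Lemma \ref{lem:shape}.

\medskip
{\it Step 2. The height converges.} By Lemma \ref{lem:mono}, $M(t):=\max u(\cdot,t)$ is attained in $[-b,b]$, so it is continuous in $t$. Suppose that $M_-:=\liminf M(t)<M_+:=\limsup M(t)$, and let $c\in(M_-,M_+)$. Then $f(c)>0$, since otherwise the constant $c$ would be a supersolution and $M(t)$ could not rise above $c$ after being below it. Moreover, $M(t_n)=c$ along a sequence $t_n\to\infty$, so $c=\max w$ for some $w\in\omega(u)$. By Lemma \ref{lem:shape}, $G(c)$ is a critical value of $G$.

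Thus $G$ is strictly increasing on $(M_-,M_+)$, and its critical values fill the interval $(G(M_-),G(M_+))$. This contradicts Sard's lemma for $C^1$ functions of one variable. Hence $M(t)$ has a limit $M$, and $\max w=M$ for all $w\in\omega(u)$.

By Lemma \ref{lem:shape}, either $f(M)=0$ and $\omega(u)=\{M\}$, which is case (i), or all elements of $\omega(u)$ are ground states with one and the same profile and with centers in $[-b,b]$. We assume the latter from now on.

\medskip
{\it Step 3. The centers do not drift.} Let $z$ and $\tilde z$ be centers of $w\in\omega(u)$ and $\tilde w\in\omega(u)$, and suppose that $0<\tilde z-z<2L$. On the nonempty open interval
$$
I:=(z,\tilde z)\cap(\tilde z-L,z+L)
$$
both $w$ and $\tilde w$ are positive, and $w'<0<\tilde w'$. So $I\subset\Omega$, and for every $\lambda\in I$ the derivative $u_x(\lambda,t)$ takes both signs at arbitrarily large times. This contradicts Lemma \ref{lem:sign}.

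Therefore the centers of all the elements of $\omega(u)$ together form a subset of $[-b,b]$ whose points are at least $2L$ apart. This subset is finite, and so is $\omega(u)$. Being connected, $\omega(u)$ is a single ground state $w$. If $L=\infty$, we are in case (ii).

\medskip
{\it Step 4. The free boundaries are bounded if $L<\infty$.} Since $w(b+L)=0$, there is $T$ such that $u(b+L,t)\leq U(0)$ for $t\geq T$. Put $y:=\max\{b+L,r(T)\}$. Then $u(x,T)=0$ for $x\geq y$, and Lemma \ref{lem:mono} gives $u(y,t)\leq U(0)$ for $t\geq T$. Comparison with the stationary solution $U(x-y)$ yields
$$
u(x,t)\leq U(x-y),\qquad x\geq y,\ t\geq T .
$$
Hence $r^\infty\leq y+L$. In the same way $l^\infty>-\infty$, and we are in case (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} S. B. Angenent, {\it The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. {\bf 390} (1988), 79--96.

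\bibitem{ACP} D. G. Aronson, M. G. Crandall and L. A. Peletier, {\it Stabilization of solutions of a degenerate nonlinear diffusion problem}, Nonlinear Anal. {\bf 6} (1982), 1001--1022.

\bibitem{CM} X.-Y. Chen and H. Matano, {\it Convergence, asymptotic periodicity, and finite-point blow-up in one-dimensional semilinear heat equations}, J. Differential Equations {\bf 78} (1989), 160--190.

\bibitem{PV} A. de Pablo and J. L. V\'azquez, {\it Travelling waves and finite propagation in a reaction-diffusion equation}, J. Differential Equations {\bf 93} (1991), 19--61.

\bibitem{DB} E. DiBenedetto, {\it Continuity of weak solutions to a general porous medium equation}, Indiana Univ. Math. J. {\bf 32} (1983), 83--118.

\bibitem{DL} Y. Du and B. Lou, {\it Spreading and vanishing in nonlinear diffusion problems with free boundaries}, J. Eur. Math. Soc. {\bf 17} (2015), 2673--2724.

\bibitem{DM} Y. Du and H. Matano, {\it Convergence and sharp thresholds for propagation in nonlinear diffusion problems}, J. Eur. Math. Soc. {\bf 12} (2010), 279--312.

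\bibitem{Gal} V. A. Galaktionov, {\it Geometric Sturmian Theory of Nonlinear Parabolic Equations and Applications}, Chapman \& Hall/CRC, 2004.

\bibitem{Gar} A. G\'arriz, {\it Propagation of solutions of the porous medium equation with reaction and their travelling wave behaviour}, Nonlinear Anal. {\bf 195} (2020), 111736.

\bibitem{GM} M. E. Gurtin and R. C. MacCamy, {\it On the diffusion of biological populations}, Math. Biosci. {\bf 33} (1977), 35--49.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, {\it Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LiL} F. Li and B. Lou, {\it Asymptotic behavior of solutions of a degenerate diffusion equation with a multistable reaction}, arXiv:2501.17177.

\bibitem{LL} B. Lou and J. Lu, {\it Regularity of solutions to one-dimensional degenerate diffusion equations with reactions}, arXiv:2608.12381.

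\bibitem{LZ} B. Lou and M. Zhou, {\it Convergence of solutions of the porous medium equation with reactions}, J. Eur. Math. Soc. {\bf 28} (2026), 2945--3009. Our references are to the version arXiv:2211.00001.

\bibitem{Mat} H. Matano, {\it Convergence of solutions of one-dimensional semilinear parabolic equations}, J. Math. Kyoto Univ. {\bf 18} (1978), 221--227.

\bibitem{Sacks} P. E. Sacks, {\it The initial and boundary value problem for a class of degenerate parabolic equations}, Comm. Partial Differential Equations {\bf 8} (1983), 693--733.

\bibitem{Vaz} J. L. V\'azquez, {\it The Porous Medium Equation: Mathematical Theory}, Oxford Univ. Press, 2007.

\bibitem{Zel} T. I. Zelenyak, {\it Stabilization of solutions of boundary value problems for a second order parabolic equation with one space variable}, Differential Equations {\bf 4} (1968), 17--22.

\bibitem{Zh} M. Zhou, {\it Convergence for the porous medium equation with combustion in higher dimensions}, arXiv:2607.23429.

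\bibitem{Zla} A. Zlato\v{s}, {\it Sharp transition between extinction and propagation of reaction}, J. Amer. Math. Soc. {\bf 19} (2006), 251--263.

\end{thebibliography}

\end{document}
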